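\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\RR}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iG}{\int_\Gamma}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tph}{\tilde\varphi}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\tJ}{\tilde J}
\newcommand{\tj}{\tilde\jmath}

\title{Cahn--Hilliard reaction model for battery electrodes\\ with Butler--Volmer kinetics\\ and possibly degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

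\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Cahn--Hilliard reaction model for lithium intercalation, in which the flux through the surface of an electrode particle is an exponential function of the chemical potential. We prove that weak solutions exist in three dimensions on every time interval and for all initial data of finite energy. The exponentials are not truncated and no viscosity is added. The model includes the logarithmic potential, elastic strain, and mobilities that vanish linearly at the pure states. To our knowledge, exponential rates were previously covered only for short times and constant mobility. The proof builds on the observation, made for tumor growth models, that a boundary condition on the chemical potential can take over the role of mass conservation in the control of a singular potential. We also establish a weak-strong uniqueness principle.
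\end{abstract}

\section{Introduction}

Several electrode materials for lithium-ion batteries, notably lithium iron phosphate, separate into a lithium-rich and a lithium-poor phase during operation. Singh, Ceder and Bazant \cite{SCB} proposed to describe this by a Cahn--Hilliard equation inside the particle, driven by an electrochemical reaction on its surface. The resulting \emph{Cahn--Hilliard reaction model}, developed further in \cite{Baz,CB,ZB}, has become a standard tool in the simulation of such electrodes.

Let $\Omega\subset\RR^3$ be the particle, $\Gamma$ its boundary and $T>0$ a final time, and put $Q:=\Omega\times(0,T)$ and $\Sigma:=\Gamma\times(0,T)$. In dimensionless form, the model is
\begin{alignat}{2}
&\dt\ph-\operatorname{div}(m(\ph)\nabla\mu)=0&&\text{in }Q,\label{eq1}\\
&\mu=-\eps\Delta\ph+f'(\ph)+\K\ph&&\text{in }Q,\label{eq2}\\
&\partial_{\boldsymbol n}\ph=0,\quad m(\ph)\,\partial_{\boldsymbol n}\mu=R(\ph,\mu)\qquad&&\text{on }\Sigma,\label{eq3}\\
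&\ph(0)=\ph_0&&\text{in }\Omega.\label{eq4}
\end{alignat}
Here $\ph\in[0,1]$ is the fraction of occupied lattice sites, $\mu$ the chemical potential, $m$ the mobility, $\boldsymbol n$ the outer unit normal, and $\eps>0$. The entropy of mixing is
\[
f(r):=r\ln r+(1-r)\ln(1-r),\qquad r\in[0,1],
\]
and the linear operator $\K$ collects the enthalpy of mixing and the elastic effects. The insertion rate $R$ is given by a Butler--Volmer law and grows exponentially with $\mu$.

Three features obstruct the usual existence proofs. First, the energy bounds only $\nabla\mu$. The customary estimate of the mean of $\mu$ (see \cite{KNP}) needs the mean of $\ph$ to stay away from $0$ and $1$, whereas a battery is meant to be filled and emptied. Second, $R$ is a nonlinear function of the trace of $\mu$, and there is no estimate for $\dt\mu$. Third, the physical mobility vanishes at the pure states, so that it is not even clear what this trace should mean.

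The first obstacle also occurs in tumor growth models with mass sources, where it is often met by sign conditions on the sources (see, e.g., \cite{EL}). Colli, Gilardi, Signori and Sprekels \cite{CGSS} removed it by prescribing $\mu$ on the boundary, as Garcke and Lam \cite{GL} had done in a related model. The Poincar\'e inequality then bounds $\mu$ itself, and singular potentials can be handled with no information on the mass. This idea is our starting point. We are not free to choose the boundary condition, and the Butler--Volmer law loses its coercivity in $\mu$ for certain values of $\ph$. We show that it still anchors $\mu$ on half of the boundary at those times when the mean value argument fails. An artificial anchor, which acts only on large values of $|\mu|$, provides the approximating problems.

Let us review what is known. Kraus and Roggensack \cite{KR} constructed weak solutions to a viscous variant with elasticity and damage. Stinson \cite{StT} obtained weak solutions without viscosity, and Laux and Stinson \cite{LS} studied the sharp interface limit. These results impose growth conditions on $R$ that exclude exponentials. The exponential law was treated by Stinson \cite{St}, who proved short-time existence of regular solutions for constant mobility and without elasticity. We know of no global existence result for an exponential rate, even for constant mobility. For degenerate mobilities under no-flux conditions, the basic work is that of Elliott and Garcke \cite{EG}; see \cite{CGR} for recent progress. Their bound for second derivatives comes from testing \eqref{eq1} by $f'(\ph)$, which here would create the uncontrolled term $\iG R\,f'(\ph)$.

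Theorem~\ref{exist} below gives global existence for the untruncated model, both for positive and for degenerate mobilities. In the degenerate case we formulate the problem on the set where the mobility is positive, as is customary for thin films \cite{BF,DGG}, and we prove that no flux is left over on the rest of the boundary. Theorem~\ref{stab} shows that our solutions agree with a classical one whenever the latter exists. Its proof uses the relative energy method; see \cite{LRS} for a recent application of that method to a Cahn--Hilliard system.

\subsection{Physical Examples and Modeling Considerations}\label{examples}

In the following rates, $k_0,k_1,k_2,\beta>0$ and $\alpha\in(0,1)$ are constants, and $\mu_e\in L^\infty(\Sigma)$ represents the applied voltage.

\medskip\noindent{\bf Arrhenius rates.} The law of \cite{SCB}, in the form considered in \cite{St}, is
\begin{equation}\label{R1}
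R(r,s)=k_1e^{\beta(\mu_e-s)}-k_2\,r\,e^{\beta(s-\mu_e)}.
\end{equation}
We cover it with each of the mobilities $m(r)=1$, $m(r)=r$ and $m(r)=r(1-r)$.

\medskip\noindent{\bf Butler--Volmer rates with exchange current.} These have the form
\begin{equation}\label{R2}
R(r,s)=i_0(r,s)\bigl(e^{-\alpha(s-\mu_e)}-e^{(1-\alpha)(s-\mu_e)}\bigr),
\end{equation}
with $i_0=k_0(1-r)e^{\alpha s}$ in \cite{Baz,ZB} and $i_0=k_0r^\alpha(1-r)^{1-\alpha}$ in the classical theory. We cover both with the mobility $m(r)=r(1-r)$ used in \cite{ZB}.

\medskip\noindent{\bf Enthalpy and strain.} The enthalpy $\theta\ph(1-\ph)$ contributes $-2\theta\ph$ to $\K\ph$, once the constant $\theta$ has been absorbed in $\mu$. Given a constant, positive definite elasticity tensor $\mathbb C$ and a misfit strain $e_0$, let $u$ minimize $\iO\mathbb C(e(u)-\ph e_0):(e(u)-\ph e_0)$, where $e(u)$ is the symmetric gradient. Elasticity then contributes $-e_0:\mathbb C(e(u)-\ph e_0)$. This operator on $\ph$ is bounded and self-adjoint in $L^2(\Omega)$. It is bounded in $H^1(\Omega)$ by the $H^2$-regularity for the traction problem \cite[Thm.~4.18]{McL}.

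\medskip
The free energy associated with \eqref{eq1}--\eqref{eq4} is
\[
\E(\ph):=\frac\eps2\iO|\nabla\ph|^2+\iO f(\ph)+\frac12\iO\ph\,\K\ph .
\]

\section{Notation, Assumptions and Main Results}

The set $\Omega\subset\RR^3$ is open, bounded, connected and smooth. We put $Q_t:=\Omega\times(0,t)$, $\Sigma_t:=\Gamma\times(0,t)$ and
\[
H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad W:=\{v\in H^2(\Omega):\partial_{\boldsymbol n}v=0\text{ on }\Gamma\}.
\]
The symbols $(\cdot,\cdot)$ and $\norm\cdot$ refer to $H$, while $\norm\cdot_q$ is the norm of $L^q(\Omega)$ and $v_\Omega$ is the mean of $v$. Since $W\subset W^{1,6}(\Omega)\subset C^0(\overline\Omega)$, the space $L^1(\Omega)$ embeds into $W^*$. We abbreviate $\rho(r):=r(1-r)=1/f''(r)$.

The rate $R:\Sigma\times[0,1]\times\RR\to\RR$ is measurable in $(x,t)$ and continuous in $(r,s)$. We do not display $(x,t)$, and all inequalities are uniform in these variables. We assume that
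\begin{align}
&\K:H\to H\text{ is linear, bounded, self-adjoint, and bounded from $V$ to $V$},\label{hK}\\
&m\in C^0([0,1]),\quad m\ge m_0\rho\quad\text{for some }m_0>0,\label{hm}\\
&\text{for every $L>0$ there is $M_L$ with }|R(r,s)|\le M_L\text{ whenever }|s|\le L,\label{hR1}\\
&sR(r,s)\le C_R\quad\text{for some $C_R>0$ and all }r,s,\label{hR2}\\
&\ph_0\in V,\quad0\le\ph_0\le1.\label{h0}
\end{align}
No bound is imposed on the growth of $|R|$. We also require each endpoint $r_*\in\{0,1\}$ to be of one of the following two types.
\begin{itemize}
\item[(A)] \emph{Anchored}: $m(r_*)>0$, and there is $a\in(0,1/2)$ such that
\begin{align*}
&R(r,s)\le a^{-1}-as&&\text{for }r\ge1-a,\ s\ge0,&&\text{if }r_*=1,\\
&R(r,s)\ge a|s|-a^{-1}&&\text{for }r\le a,\ s\le0,&&\text{if }r_*=0.
\end{align*}
\item[(D)] \emph{Degenerate}: $m(r)\le m_1|r-r_*|$ for some $m_1>0$, and for every $\delta>0$ there are $\mu_\delta\in L^\infty(\Sigma)$ and $a_\delta>0$ such that
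\begin{equation}\label{hD}
(s-\mu_\delta)R(r,s)\le\delta\quad\text{for }|r-r_*|\le a_\delta,\ s\in\RR.
\end{equation}
\end{itemize}
For every $L>0$, conditions \eqref{hR1}--\eqref{hR2} provide a constant $C_L$ such that
\begin{equation}\label{shift}
(s+s')R(r,s)\le C_L\quad\text{whenever }|s'|\le L.
\end{equation}
Indeed, either $|s|\le2L$ or $(s+s')/s\in[1/2,3/2]$.

\begin{remark}
All the examples of Section~\ref{examples} are admissible. The rates \eqref{R2} satisfy $(s-\mu_e)R\le0$, which gives \eqref{hR2} and \eqref{hD}. The rate \eqref{R1} satisfies \eqref{hR2} and both inequalities in (A). It satisfies \eqref{hD} at $r_*=0$ with a large constant $\mu_\delta=L$, since $(s-L)R(r,s)\le C(e^{-\beta L}+re^{\beta L})$. At $r_*=1$ one takes for $\mu_\delta$ the zero of $R(1,\cdot)$, because the product in \eqref{hD} is then positive only for $s$ between the zeros of $R(1,\cdot)$ and $R(r,\cdot)$.
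\end{remark}

If $\ph\in L^2(0,T;W)$ takes values in $[0,1]$, then the set
\[
P(t):=\{x\in\overline\Omega:m(\ph(x,t))>0\}
\]
is relatively open in $\overline\Omega$ for a.a.\ $t$. We denote by $P$ and $P_\Sigma$ the sets of points $(x,t)$ of $Q$ and of $\Sigma$, respectively, with $x\in P(t)$. We write $v\in H^1_{loc}(P(t))$ if $\chi v\in V$ for every $\chi\in C^\infty(\overline\Omega)$ with compact support in $P(t)$. Such a function has a gradient in $P(t)\cap\Omega$ and a trace on $P(t)\cap\Gamma$.

\begin{definition}\label{def}
A pair $(\ph,\mu)$ is a \emph{weak solution} to \eqref{eq1}--\eqref{eq4} if
\begin{align*}
&\ph\in C^0([0,T];H)\cap L^\infty(0,T;V)\cap L^2(0,T;W),\quad0\le\ph\le1,\\
&\mu(t)\in H^1_{loc}(P(t))\text{ for a.a.\ }t,\quad m(\ph)|\nabla\mu|^2\in L^1(P),\\
&R(\ph,\mu)\in L^1(P_\Sigma),\quad\mu R(\ph,\mu)\in L^1(P_\Sigma),
\end{align*}
if $0<\ph<1$ and \eqref{eq2} hold a.e.\ in $P$, and if the fluxes
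\[
J:=m(\ph)\nabla\mu\ \text{ in }P,\qquad j:=R(\ph,\mu)\ \text{ on }P_\Sigma,
\]
extended by zero, satisfy
\begin{align}
&\iO(\ph(t)-\ph_0)z+\int_{Q_t}J\cdot\nabla z=\int_{\Sigma_t}jz\quad\text{for all }z\in V\cap C^0(\overline\Omega),\label{weak}\\
&\E(\ph(t))+\int_{Q_t\cap P}m(\ph)|\nabla\mu|^2-\int_{\Sigma_t\cap P_\Sigma}\mu j\le\E(\ph_0)\label{energy}
\end{align}
for every $t\in[0,T]$.
\end{definition}

We can now state our results.

\begin{theorem}\label{exist}
Assume \eqref{hK}--\eqref{h0}, and let each endpoint be anchored or degenerate. Then \eqref{eq1}--\eqref{eq4} has a weak solution for every $T>0$. If both endpoints are anchored, then $P=Q$, $P_\Sigma=\Sigma$, and this solution satisfies $\mu\in L^2(0,T;V)$ and $f'(\ph)\in L^2(Q)$.
\end{theorem}

\begin{theorem}\label{stab}
Assume in addition that $m$ is locally Lipschitz on $(0,1)$, and that $R$ is locally Lipschitz on $(0,1)\times\RR$, uniformly in $(x,t)$. Let $(\tph,\tmu)$ be a weak solution with $\tph,\tmu\in C^1(\overline Q)$ and $0<\tph<1$ in $\overline Q$. Then every weak solution $(\ph,\mu)$ satisfies
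\[
\sup_{0\le t\le T}\norm{\ph(t)-\tph(t)}_V^2+\int_Pm(\ph)|\nabla(\mu-\tmu)|^2\le C\norm{\ph(0)-\tph(0)}_V^2,
\]
where $C$ depends only on the structure of the system, on $(\tph,\tmu)$ and on $\norm\ph_{L^2(0,T;W)}$. In particular, the two solutions coincide if their initial data do.
\end{theorem}

\begin{remark}
For positive mobility the boundary law holds a.e.\ on $\Sigma$, and the empty and the full particle are admissible initial data. At a degenerate endpoint $r_*$ the flux vanishes on $\Sigma\cap\{\ph=r_*\}$. For the rates \eqref{R2} this is the value of $R$ at $\mu=\mu_e$, so the law holds a.e.\ on $\Sigma$ if $\mu$ is extended by $\mu_e$. We do not prove that this set is negligible; as in \cite{EG}, the constant $r_*$ is itself a solution. We also leave open uniqueness among all weak solutions, the rates \eqref{R2} with a positive mobility, and charging at prescribed current.
\end{remark}

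We shall use the following Poincar\'e, trace and Gagliardo--Nirenberg inequalities, in which $C$ depends only on $\Omega$:
\begin{alignat}{2}
&\norm v_V\le C\bigl(\norm{\nabla v}+\norm v_{L^2(\Gamma)}\bigr)&&\text{for }v\in V,\label{poi}\\
&\norm{v-v_\Omega}_1+\norm{v-v_\Omega}_{L^1(\Gamma)}\le C\norm{\nabla v}_1\qquad&&\text{for }v\in W^{1,1}(\Omega),\label{poi1}\\
&\norm v_{L^2(\Gamma)}^2\le C\norm v\,\norm v_V&&\text{for }v\in V,\label{tr}\\
&\norm{\nabla v}_4^2\le C\norm v_\infty\norm v_W&&\text{for }v\in W.\label{GN}
\end{alignat}
We also need three elementary lemmas.

\begin{lemma}\label{comp}
Let $\{v_n\}$ be bounded in $L^{4/3}(0,T;W^{1,4/3}(\Omega))$ and converge to $v$ in $L^1(0,T;W^*)$. Then $v$ belongs to the former space, and $v_n\to v$ in $L^1(Q)$ and in $L^1(\Sigma)$.
\end{lemma}

\begin{proof}
The first claim follows by reflexivity. The maps from $W^{1,4/3}(\Omega)$ to $L^1(\Omega)$ and to $L^1(\Gamma)$ are compact, and the embedding into $W^*$ is injective. Ehrling's argument thus gives, for every $\delta>0$,
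\[
\norm z_1+\norm z_{L^1(\Gamma)}\le\delta\norm z_{W^{1,4/3}(\Omega)}+C_\delta\norm z_{W^*}.
\]
Take $z=v_n-v$, integrate in time, and let first $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{lemma}\label{chain}
Let $v\in C^0([0,T];H)\cap L^2(0,T;W)\cap L^\infty(Q)$, $J\in L^2(Q)^3$ and $j\in L^1(\Sigma)$ satisfy \eqref{weak} with $v$ and $v(0)$ in place of $\ph$ and $\ph_0$. Then, for all $N\in C^2(\RR)$, $\psi\in C^1(\overline Q)$ and $t\in[0,T]$,
\[
\Bigl[\iO N(v)\psi\Bigr]_0^t=\int_{Q_t}\bigl(N(v)\dt\psi-J\cdot\nabla(N'(v)\psi)\bigr)+\int_{\Sigma_t}jN'(v)\psi .
\]
\end{lemma}

\begin{proof}
Let $t<T$, and denote by a superscript $\tau$ the time average over $(s,s+\tau)$. By \eqref{weak}, we have $(\dt v^\tau,z)+(J^\tau,\nabla z)=\iG j^\tau z$. The choice $z=N'(v^\tau)\psi$ is admissible and gives the formula for the averages. As $\tau\to0$, we have $J^\tau\to J$ in $L^2(Q_t)$, $j^\tau\to j$ in $L^1(\Sigma_t)$, and $v^\tau\to v$ in $C^0([0,t];H)\cap L^2(0,t;V)$. Since $v^\tau$ and its trace are uniformly bounded, all terms converge. The case $t=T$ follows by continuity.
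\end{proof}

\begin{lemma}\label{entropy}
Let $\ph\in W$ and $\mu\in V$ satisfy $0<\ph<1$ and \eqref{eq2} a.e.\ in $\Omega$. Then
\[
\eps\norm{\Delta\ph}^2+\iO\frac{|\nabla\ph|^2}{\rho(\ph)}=\iO\nabla(\mu-\K\ph)\cdot\nabla\ph .
\]
\end{lemma}

\begin{proof}
By comparison, $f'(\ph)\in H$. Multiply \eqref{eq2} by $-\Delta\ph$. If $\ph^i$ is the truncation of $\ph$ to $[1/i,1-1/i]$, then $(f'(\ph^i),-\Delta\ph)=\iO f''(\ph^i)|\nabla\ph^i|^2$. Let $i\to\infty$, using dominated convergence on the left and monotone convergence on the right.
\end{proof}

In what follows, $c$ denotes constants that depend only on $\Omega$, $T$, the structure of the system and the data. Any further dependence is indicated by a subscript. Subsequences are not relabeled.

The existence proof has two stages. In Section~\ref{approx} we solve a problem with positive mobility and a rate of linear growth, keeping the logarithmic potential. In Section~\ref{limit} we remove these modifications. Section~\ref{unique} contains the proof of Theorem~\ref{stab}.

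\section{Approximation}\label{approx}

For integers $n\ge\sqrt{C_R}$, let $T_n(s):=\max\{-n,\min\{s,n\}\}$ and
\[
m_n:=m+\frac1n,\qquad R_n(r,s):=R(r,T_n(s))-(s-T_n(s)).
\]
Thus $R_n=R$ for $|s|\le n$. Beyond this range, $R_n$ acts as a Robin condition:
\begin{equation}\label{robin}
|R_n(r,s)|\le c_n(1+|s|),\qquad-sR_n(r,s)\ge\tfrac12s^2-c_n.
\end{equation}
The functions $R_n$ inherit the assumptions on $R$ uniformly in $n$. They satisfy \eqref{hR1} with $M_L+L$ in place of $M_L$, and the inequalities in (A) with the same $a$, since $a<1$. Next, suppose that $(s-\mu_*)R(r,s)\le C$ for all $s$, where $C>0$ and $|\mu_*|\le n-\sqrt C$. For $s=n+y$ with $y>0$, and $d:=n-\mu_*\ge\sqrt C$, we have
\[
(s-\mu_*)R_n(r,s)\le(d+y)(C/d-y)=C+y(C/d-d-y)\le C.
\]
The case $s<-n$ is symmetric. Hence $R_n$ satisfies \eqref{hR2} with the same constant, and \eqref{shift} uniformly in $n$. It also satisfies \eqref{hD} once $n$ is large, depending on $\delta$.

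\begin{theorem}\label{existn}
There exist
\[
\ph_n\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^2(0,T;W),\qquad\mu_n\in L^2(0,T;V),
\]
which satisfy $0<\ph_n<1$ and \eqref{eq2} a.e.\ in $Q$, as well as \eqref{weak} with the fluxes $J_n:=m_n(\ph_n)\nabla\mu_n$ and $j_n:=R_n(\ph_n,\mu_n)$. Moreover, for every $t\in[0,T]$,
\begin{equation}\label{energyn}
\E(\ph_n(t))+\int_{Q_t}m_n(\ph_n)|\nabla\mu_n|^2-\int_{\Sigma_t}\mu_nj_n\le\E(\ph_0).
\end{equation}
\end{theorem}

We keep $n$ fixed during the proof. Extend $m_n$ and $R_n$ to $r\in\RR$ by projecting $r$ onto $[0,1]$, and extend $f$ by $+\infty$. Let $f_\lambda$ be the Moreau--Yosida regularization of $f$ (see \cite{Bre}). It is convex with Lipschitz derivative, it increases to $f$ as $\lambda\searrow0$, and
\begin{equation}\label{yos}
f_\lambda(r)\ge\frac{\operatorname{dist}(r,[0,1])^2}{2\lambda}-\ln2,\qquad f_\lambda'(r)=f'(r-\lambda f'_\lambda(r)).
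\end{equation}
Let $\E_\lambda$ be the energy with $f_\lambda$ in place of $f$. For all small $\lambda$, \eqref{yos} yields $\norm v_V^2\le c\,\E_\lambda(v)+c$ on $V$.

\step{The discrete problem}
Let $V_k$ be the span of the first $k$ eigenfunctions of the Neumann Laplacian. The $H$-orthogonal projection $\Pi_k$ onto $V_k$ is also $V$-orthogonal. We look for a $V_k$-valued function $\ph^k$ with $\ph^k(0)=\Pi_k\ph_0$ such that
\begin{align}
&\mu^k=-\eps\Delta\ph^k+\Pi_k\bigl(f_\lambda'(\ph^k)+\K\ph^k\bigr),\label{g1}\\
&(\dt\ph^k,z)+\iO m_n(\ph^k)\nabla\mu^k\cdot\nabla z=\iG R_n(\ph^k,\mu^k)z\quad\text{for all }z\in V_k.\label{g2}
\end{align}
Carath\'eodory's theorem provides a local solution. The choice $z=\mu^k$ gives
\begin{equation}\label{g3}
\E_\lambda(\ph^k(t))+\int_{Q_t}m_n(\ph^k)|\nabla\mu^k|^2-\int_{\Sigma_t}\mu^kR_n(\ph^k,\mu^k)=\E_\lambda(\Pi_k\ph_0).
\end{equation}
As $k\to\infty$, the right-hand side tends to $\E_\lambda(\ph_0)\le\E(\ph_0)$. By \eqref{robin}, the solution is global, and $\ph^k$, $\nabla\mu^k$ and the trace of $\mu^k$ are bounded in $L^\infty(0,T;V)$, $L^2(Q)$ and $L^2(\Sigma)$, respectively. As in \cite{CGSS}, the Poincar\'e inequality \eqref{poi} now bounds $\mu^k$ in $L^2(0,T;V)$, with no reference to the mean of $\ph^k$.

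A comparison in \eqref{g2} bounds $\dt\ph^k$ in $L^2(0,T;V^*)$. Testing \eqref{g1} by $-\Delta\ph^k$ yields $\eps\norm{\Delta\ph^k}^2\le(\nabla(\mu^k-\K\ph^k),\nabla\ph^k)$. Hence, for $k$ large depending on $\lambda$,
\begin{equation}\label{g4}
\norm{\ph^k}_{H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^2(0,T;W)}+\norm{\mu^k}_{L^2(0,T;V)}\le c_n.
\end{equation}

\step{Passage to the limit as $k\to\infty$}
Along a subsequence, $(\ph^k,\mu^k)$ converges weakly star in these spaces to some $(\ph^\lambda,\mu^\lambda)$. By \cite[Sect.~8, Cor.~4]{Sim}, $\ph^k$ converges strongly in $C^0([0,T];H)\cap L^2(0,T;V)$. Then \eqref{g1} shows that $\mu^k$ converges strongly in $L^2(0,T;V^*)$, and Lemma~\ref{comp} applies. We may therefore assume that $\ph^k$ and $\mu^k$ converge a.e.\ in $Q$ and a.e.\ on $\Sigma$. The boundary fluxes are bounded in $L^2(\Sigma)$, so they converge weakly to $R_n(\ph^\lambda,\mu^\lambda)$.

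The limit thus satisfies \eqref{weak} with $m_n$ and $R_n$, equation \eqref{eq2} with $f_\lambda$, and the bound \eqref{g4}. It also satisfies \eqref{energyn} with $\E_\lambda$ on the left-hand side. This follows from \eqref{g3} by weak lower semicontinuity and by Fatou's lemma for the nonnegative functions $C_R-\mu^kR_n(\ph^k,\mu^k)$.

\step{Conclusion of the proof of Theorem~\ref{existn}}
Let $\lambda\searrow0$. The bound \eqref{g4} gives a limit $(\ph_n,\mu_n)$, with the same strong convergence of the first component. By comparison, $f'_\lambda(\ph^\lambda)$ is bounded in $L^2(Q)$. Hence $\ph^\lambda-\lambda f_\lambda'(\ph^\lambda)\to\ph_n$ a.e.\ along a subsequence. By \eqref{yos} and Fatou's lemma, $0<\ph_n<1$ a.e. Consequently, $f'_\lambda(\ph^\lambda)\to f'(\ph_n)$ a.e.\ and in $L^1(Q)$. Therefore $\mu^\lambda$ converges in $L^1(0,T;W^*)$, and we pass to the limit as before. For the energy, we use that $\E_\lambda\ge\E_{\lambda'}$ if $\lambda\le\lambda'$, and let $\lambda'\searrow0$ at the end.\qed

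\section{Existence of a Weak Solution}\label{limit}

We now prove Theorem~\ref{exist} by letting $n\to\infty$. Put $G_n:=m_n(\ph_n)^{1/2}\nabla\mu_n$.

\step{First a priori estimate}
Since $C_R-\mu_nj_n\ge0$ and $0\le\ph_n\le1$, inequality \eqref{energyn} gives
\begin{equation}\label{e1}
\norm{\ph_n}_{L^\infty(0,T;V)}+\norm{G_n}_{L^2(Q)}+\norm{\mu_nj_n}_{L^1(\Sigma)}\le c.
\end{equation}
For a measurable set $E\subset\Sigma$ and $L>0$, we split $E$ according to whether $|\mu_n|\le L$ and find $\int_E|j_n|\le(M_L+L)|E|+c/L$. Thus $\{j_n\}$ is equi-integrable on $\Sigma$.

\step{Second a priori estimate}
Here we avoid testing the evolution equation, so that no boundary term appears. Lemma~\ref{entropy}, \eqref{hK}, \eqref{hm} and \eqref{e1} yield, a.e.\ in $(0,T)$,
\[
\eps\norm{\Delta\ph_n}^2+\iO\frac{|\nabla\ph_n|^2}{\rho(\ph_n)}\le m_0^{-1/2}\norm{G_n}\Bigl(\iO\frac{|\nabla\ph_n|^2}{\rho(\ph_n)}\Bigr)^{1/2}+c.
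\]
By Young's inequality, elliptic regularity and \eqref{GN},
\begin{equation}\label{e2}
\norm{\ph_n}_{L^2(0,T;W)}+\norm{\nabla\ph_n}_{L^4(Q)}+\int_Q\frac{|\nabla\ph_n|^2}{\rho(\ph_n)}\le c.
\end{equation}

\step{Third a priori estimate}
For $s<t$, \eqref{weak} and \eqref{e1} imply that
\[
\norm{\ph_n(t)-\ph_n(s)}_{W^*}\le c\,(t-s)^{1/2}+c\int_s^t\!\!\iG|j_n|.
\]
Hence $\{\ph_n\}$ is equicontinuous with values in $W^*$. By the Ascoli theorem and the bound in $V$, it is relatively compact in $C^0([0,T];H)$. Using $\norm{\nabla v}^2\le\norm v\,\norm{\Delta v}$ on $W$ and the Dunford--Pettis theorem, we find a subsequence such that
\begin{align*}
&\ph_n\to\ph\quad\text{in }C^0([0,T];H)\cap L^2(0,T;V)\text{ and weakly in }L^2(0,T;W),\\
&(\ph_n,\nabla\ph_n)\to(\ph,\nabla\ph)\quad\text{a.e.\ in }Q,\qquad\ph_n\to\ph\quad\text{a.e.\ on }\Sigma,\\
&G_n\to G\quad\text{weakly in }L^2(Q),\qquad j_n\to j\quad\text{weakly in }L^1(\Sigma).
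\end{align*}
Then $J_n\to J:=m(\ph)^{1/2}G$ weakly in $L^2(Q)$, and $(\ph,J,j)$ satisfies \eqref{weak}. By Fatou's lemma,
\begin{equation}\label{fisher}
\rho(\ph)^{-1/2}|\nabla\ph|\in L^2(Q\cap\{0<\ph<1\}).
\end{equation}
It remains to identify $J$ and $j$ and to prove \eqref{energy}.

\step{Fourth a priori estimate}
Call $\zeta\in C^\infty([0,1])$ \emph{admissible} if it vanishes near each degenerate endpoint and is constant near each anchored one. For such $\zeta$ we put
\[
z_n:=\zeta(\ph_n)\mu_n,\qquad g_n:=1+|\Delta\ph_n|+|\K\ph_n|,
\]
and note that $\{g_n\}$ is bounded in $L^2(Q)$. On the support of $\zeta$ the mobility has a positive lower bound, and on the support of $\zeta'$ the function $f'$ is bounded. By \eqref{eq2},
\[
|\nabla z_n|=|\zeta(\ph_n)\nabla\mu_n+\zeta'(\ph_n)\mu_n\nabla\ph_n|\le c_\zeta\bigl(|G_n|+g_n|\nabla\ph_n|\bigr).
\]
In view of \eqref{e1} and \eqref{e2}, this gives
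\begin{equation}\label{e4}
\norm{\nabla z_n}_{L^{4/3}(Q)}+\norm{\nabla z_n}_{L^2(0,T;L^1(\Omega))}\le c_\zeta.
\end{equation}

\step{Fifth a priori estimate}
This is the step in which the boundary condition replaces mass conservation. We claim that
\begin{equation}\label{e5}
\norm{(z_n)_\Omega}_{L^2(0,T)}\le c_\zeta.
\end{equation}
If $\zeta$ has compact support in $(0,1)$, this follows from $|z_n|\le c_\zeta g_n$. By linearity and by the symmetry between the endpoints, it suffices to treat the case in which $1$ is anchored, $0\le\zeta\le1$, $\zeta=0$ on $[0,1/4]$ and $\zeta=1$ on $[1/2,1]$. On $[1/4,1)$, the function $f'$ is bounded from below and $(1-r)f'(r)$ is bounded. Hence
\begin{equation}\label{onesided}
z_n\ge-c\,g_n,\qquad(1-\ph_n)z_n\le c\,g_n.
\end{equation}
The first inequality bounds $(z_n)_\Omega$ from below.

For the upper bound, fix a time and let $y:=(1-\ph_n)_\Omega$. Since $\norm{1-\ph_n}^2\le|\Omega|y$, we infer from \eqref{tr} and \eqref{e1} that $\norm{1-\ph_n}_{L^2(\Gamma)}^2\le c\,y^{1/2}$. By Chebyshev's inequality there is $y_0>0$, independent of $n$ and $t$, such that
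\[
y\le y_0\quad\text{implies}\quad|\Gamma_1|\ge\tfrac12|\Gamma|,\qquad\text{where }\Gamma_1:=\Gamma\cap\{\ph_n\ge1-a\}.
\]
If $y>y_0$, then \eqref{onesided} and \eqref{poi1} give
\[
y\,|\Omega|\,(z_n)_\Omega=\iO(1-\ph_n)z_n-\iO(1-\ph_n)\bigl(z_n-(z_n)_\Omega\bigr)\le c\bigl(\norm{g_n}+\norm{\nabla z_n}_1\bigr).
\]
If $y\le y_0$, we use the boundary. On $\Gamma_1$ we have $z_n=\mu_n$. At the points of $\Gamma_1$ where $\mu_n\ge0$, condition (A) yields $|\mu_nj_n|\ge a\mu_n^2-\mu_n/a$. Hence $z_n\le c(1+|\mu_nj_n|^{1/2})$ on $\Gamma_1$, and \eqref{poi1} gives
\[
|\Gamma_1|\,(z_n)_\Omega\le\int_{\Gamma_1}z_n+\iG|z_n-(z_n)_\Omega|\le c\bigl(1+\norm{\mu_nj_n}_{L^1(\Gamma)}^{1/2}+\norm{\nabla z_n}_1\bigr).
\]
Both right-hand sides are bounded in $L^2(0,T)$ by \eqref{e1}, \eqref{e2} and \eqref{e4}. This proves \eqref{e5}.

\step{Identification of the chemical potential}
By \eqref{e4} and \eqref{e5}, $\{z_n\}$ is bounded in $L^{4/3}(0,T;W^{1,4/3}(\Omega))$ for every admissible $\zeta$. A comparison in \eqref{eq2} then bounds $\zeta(\ph_n)f'(\ph_n)$ in $L^{4/3}(Q)$. By Fatou's lemma, $\ph$ takes the value of an anchored endpoint only on a null subset of $Q$. Thus $0<\ph<1$ a.e.\ in $P$, and we \emph{define} $\mu$ in $P$ by \eqref{eq2}. Moreover, $\zeta(\ph_n)f'(\ph_n)\to\zeta(\ph)f'(\ph)$ a.e.\ and in $L^1(Q)$. Here and below, products with $\zeta(\ph)$ are extended by zero outside $P$.

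For $v\in W$ we have
\[
\iO z_nv=\eps\iO\zeta(\ph_n)\nabla\ph_n\cdot\nabla v+\iO\Bigl(\eps\zeta'(\ph_n)|\nabla\ph_n|^2+\zeta(\ph_n)\bigl(f'(\ph_n)+\K\ph_n\bigr)\Bigr)v.
\]
Since $\ph_n\to\ph$ in $L^2(0,T;V)$, it follows that $z_n\to\zeta(\ph)\mu$ in $L^1(0,T;W^*)$. Lemma~\ref{comp} shows that
\begin{equation}\label{zconv}
\zeta(\ph_n)\mu_n\to\zeta(\ph)\mu\quad\text{in }L^1(Q)\text{ and in }L^1(\Sigma),
\end{equation}
where the limit on $\Sigma$ is the trace of $\zeta(\ph)\mu\in L^{4/3}(0,T;W^{1,4/3}(\Omega))$. The function $\zeta'$ is admissible too, and $\zeta'(\ph_n)\mu_n$ is bounded in $L^2(Q)$. Hence this product converges weakly in $L^2(Q)$ to $\zeta'(\ph)\mu$. Passing to the limit in the formula for $\nabla z_n$, we obtain
\begin{equation}\label{grad}
\nabla(\zeta(\ph)\mu)=\zeta(\ph)m(\ph)^{-1/2}G+\zeta'(\ph)\mu\nabla\ph.
\end{equation}

For $i\ge3$, let $I_i$ be the set of $r\in[0,1]$ whose distance from each degenerate endpoint exceeds $1/i$. Choose an admissible $\zeta_i$ that equals $1$ on $I_i$. For a.a.\ $t$, the relatively open sets $\{\ph(t)\in I_i\}$ exhaust $P(t)$. On each of them $\mu=\zeta_i(\ph)\mu$, and \eqref{grad} gives $\nabla\mu=m(\ph)^{-1/2}G$. Since $W^{1,4/3}(\Omega)\subset H$, we conclude that $\mu(t)\in H^1_{loc}(P(t))$. Furthermore, $J=m(\ph)\nabla\mu$ in $P$ and $J=0$ elsewhere.

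\step{Identification of the boundary flux}
Along a diagonal subsequence, \eqref{zconv} holds a.e.\ on $\Sigma$ for all the $\zeta_i$. As $\ph_n\to\ph$ a.e.\ on $\Sigma$, this means that $\mu_n\to\mu$ a.e.\ on $P_\Sigma$. Since $R_n=R$ for $|s|\le n$, we get $j_n\to R(\ph,\mu)$ a.e.\ on $P_\Sigma$. Vitali's theorem yields $j=R(\ph,\mu)$ on $P_\Sigma$.

Now let $r_*$ be a degenerate endpoint. We claim that
\begin{equation}\label{noflux}
j=0\quad\text{a.e.\ on }\Sigma_*:=\Sigma\cap\{\ph=r_*\}.
\end{equation}
Fix $\eta\in C_c^\infty(-1,1)$ with $\eta(0)=1$, and put $N_\sigma(r):=\int_{r_*}^r\eta((s-r_*)/\sigma)\,ds$ for $\sigma>0$. Let $\psi\in C^1(\overline Q)$ vanish at $t=0$ and at $t=T$. Lemma~\ref{chain} gives
\[
\int_\Sigma jN_\sigma'(\ph)\psi=-\int_QN_\sigma(\ph)\dt\psi+\int_QN'_\sigma(\ph)J\cdot\nabla\psi+\int_QN_\sigma''(\ph)\,\psi\,J\cdot\nabla\ph .
\]
As $\sigma\searrow0$, the left-hand side tends to $\int_{\Sigma_*}j\psi$. On the right, the first integral is $O(\sigma)$. The second tends to zero because $J=0$ where $\ph=r_*$. The third integrand is supported in $\{0<|\ph-r_*|<\sigma\}$. On this set, (D) and $\rho(\ph)\le|\ph-r_*|$ imply that
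\[
|N_\sigma''(\ph)J\cdot\nabla\ph|\le\frac c\sigma\,|\ph-r_*|^{1/2}|G|\,|\nabla\ph|\le c\,|G|\,\frac{|\nabla\ph|}{\rho(\ph)^{1/2}} .
\]
The last function is integrable by \eqref{fisher}, so the third integral tends to zero as well. Since $\psi$ is arbitrary, \eqref{noflux} follows.

\step{Conclusion of the proof of Theorem~\ref{exist}}
Fatou's lemma and \eqref{e1} show that $\mu j\in L^1(P_\Sigma)$. We now pass to the limit in \eqref{energyn} at a fixed time $t$. The first two terms are lower semicontinuous, and $|G|^2=m(\ph)|\nabla\mu|^2$ in $P$. On $\Sigma_t\cap P_\Sigma$ we apply Fatou's lemma to $C_R-\mu_nj_n$.

It remains to consider $E:=\Sigma_t\cap\Sigma_*$ for a degenerate endpoint $r_*$. Given $\delta>0$, let $E_n$ be the part of $E$ where $|\ph_n-r_*|>a_\delta$, so that $|E_n|\to0$. For large $n$, \eqref{hD} and \eqref{shift} for $R_n$ yield
\[
\int_E\mu_nj_n\le\delta|\Sigma|+c_\delta|E_n|+\int_E\mu_\delta j_n .
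\]
The last integral tends to zero by \eqref{noflux}. Hence $\limsup_{n\to\infty}\int_E\mu_nj_n\le0$, and \eqref{energy} follows.

Finally, if both endpoints are anchored, then $m$ has a positive lower bound and $\zeta\equiv1$ is admissible. By \eqref{e1} and \eqref{e5}, $\{\mu_n\}$ is bounded in $L^2(0,T;V)$. Thus $\mu$ belongs to this space, and $f'(\ph)\in L^2(Q)$ by comparison.\qed

\section{Weak-Strong Uniqueness}\label{unique}

In this section, $c$ may also depend on $(\tph,\tmu)$. The fluxes $\tJ$ and $\tj$ of this solution are bounded. Elliptic regularity, applied to \eqref{eq2} and to its difference quotients in time, gives $\tph\in W^{1,\infty}(0,T;W)$.

Fix $\sigma>0$ with $2\sigma\le\tph\le1-2\sigma$. Choose $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[\sigma,1-\sigma]$. We write $\zeta$ and $\zeta'$ for $\zeta(\ph)$ and $\zeta'(\ph)$, and set
\[
w:=\ph-\tph,\quad\nu:=\mu-\tmu,\quad D^2:=\int_{\Omega\cap P(t)}m(\ph)|\nabla\nu|^2,\quad\Lambda:=1+\norm\ph_W^2 .
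\]
Both $D^2$ and $\Lambda$ belong to $L^1(0,T)$. Products containing $J$, $j$, $\zeta$ or $\zeta'$ are extended by zero outside $P(t)$. On the set $A:=\{x\in\overline\Omega:\ph(x,t)\notin[\sigma,1-\sigma]\}$ we have $|w|\ge\sigma$. By the Sobolev inequality, its volume satisfies
\begin{equation}\label{small}
|A|^{1/3}\le\sigma^{-2}\norm w_6^2\le c\,\norm w_V^2 .
\end{equation}
Note also that $\zeta=1$ and $\zeta'=0$ outside $A$, and that $\zeta\le c\,m(\ph)$.

\step{The relative energy inequality}
Let $\kappa$ be the norm of $\K$ in $H$ plus one, and define
\begin{align*}
\E_{rel}&:=\E(\ph)-\E(\tph)-(\tmu,w)+\frac\kappa2\norm w^2\\
&\phantom{:}=\frac\eps2\norm{\nabla w}^2+\iO\bigl(f(\ph)-f(\tph)-f'(\tph)w\bigr)+\frac12(\K w+\kappa w,w).
\end{align*}
The integrand in the middle lies between $0$ and $c\,w^2$. Hence $\E_{rel}$ is bounded above and below by positive multiples of $\norm w_V^2$.

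We combine \eqref{energy}, the identity $\frac d{dt}\E(\tph)=(\dt\tph,\tmu)$, and two instances of Lemma~\ref{chain}. The first has $v=\ph$, $N(r)=r$ and $\psi=\tmu$, and the second has $v=w$, $N(r)=r^2/2$ and $\psi=1$. Differentiating \eqref{eq2} for $\tph$ in time, we also have
\[
(w,\dt\tmu)=(\dt\tph,q),\qquad\text{where }q:=-\eps\Delta w+f''(\tph)w+\K w.
\]
The result is $\E_{rel}(t)\le\E_{rel}(0)+\int_0^tI$, with
\[
I=-\iO J\cdot\nabla\nu+\iG j\nu-(\dt\tph,q)-\kappa(J-\tJ,\nabla w)+\kappa\iG(j-\tj)w .
\]
For a.a.\ $t$, the function $\zeta\nu$ belongs to $V$, since $\zeta\in W^{1,6}(\Omega)$ has compact support in $P(t)$. Testing the equation for $\tph$ by $\zeta\nu$, we can rewrite $I$ as
\begin{align*}
I={}&-\iO(J-\zeta\tJ)\cdot\nabla\nu-\kappa(J-\tJ,\nabla w)\\
&+\iO\nu\zeta'\,\tJ\cdot\nabla\ph-(\dt\tph,q-\zeta\nu)+\iG b,
\end{align*}
where $b:=(j-\zeta\tj)\nu+\kappa(j-\tj)w$.

\step{Estimate of the volume terms}
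Considering $A$ and its complement separately, we see that
\[
|m(\ph)-\zeta m(\tph)|\le c\,m(\ph)^{1/2}|w|,\qquad|m(\ph)-m(\tph)|\le c\,|w|.
\]
In $P(t)$ we have $J-\zeta\tJ=m(\ph)\nabla\nu+(m(\ph)-\zeta m(\tph))\nabla\tmu$. Similarly, $\norm{J-\tJ}\le c(D+\norm w)$. The first two terms of $I$ are thus at most $-D^2+cD\norm w_V+c\norm w_V^2$.

Where $\ph$ lies in the support of $\zeta$, \eqref{eq2} and Taylor's formula give $|\nu-q|\le c\,w^2$. Moreover, $\norm q\le c\Lambda^{1/2}$. By H\"older's inequality and \eqref{small},
\begin{align}
&\iO|\nu|\,|\zeta'|\,|\nabla\ph|\le c\,\Lambda^{1/2}\norm{\nabla\ph}_6\,|A|^{1/3}\le c\,\Lambda\norm w_V^2,\label{cut}\\
&\iO|q-\zeta\nu|\le\norm q\,|A|^{1/2}+c\norm w^2\le c\,\Lambda\norm w_V^2.\nonumber
\end{align}
These bounds control the third and fourth terms of $I$.

\step{Estimate of the boundary term}
Let $\Theta(s):=\sqrt{1+s^2}-1$. This function satisfies
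\begin{gather*}
\min\{s^2,|s|\}\le3\Theta(s),\qquad\Theta(s)\le s\Theta'(s)\le|s|\le1+\Theta(s),\\
|\Theta'|^2\le\min\{1,2\Theta\},\qquad0\le\Theta''\le1.
\end{gather*}
We claim that
\begin{equation}\label{b}
b\le c\bigl(w^2+\zeta\Theta(\nu)\bigr)\quad\text{on }\Gamma.
\end{equation}
At points outside $A$ with $|\nu|\le1$, the local Lipschitz continuity of $R$ gives $b\le c(w^2+\nu^2)$. At all other points we use \eqref{shift}, which yields $(\nu+\kappa w)j\le c$ and hence $b\le c(1+\zeta|\nu|)$. On $A$ we have $1\le c\,w^2$. Outside $A$ we have $\zeta=1$, and $1+|\nu|\le6\Theta(\nu)$ if $|\nu|>1$. This proves \eqref{b}.

Put $Y:=\iO\zeta\Theta(\nu)$. The trace inequality \eqref{poi1}, applied to $\zeta\Theta(\nu)$, and \eqref{cut} give
\[
\iG\zeta\Theta(\nu)\le c\iO\bigl(\zeta\Theta(\nu)+\zeta|\Theta'(\nu)|\,|\nabla\nu|+|\zeta'|\,|\nu|\,|\nabla\ph|\bigr)\le c\bigl(Y+Y^{1/2}D+\Lambda\norm w_V^2\bigr).
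\]
To estimate $Y$, note that $|\nu+\eps\Delta w|\le c|w|+|\K w|$ wherever $\zeta\ne0$. An integration by parts leads to
\[
Y\le\iO\zeta\Theta'(\nu)\nu\le\eps\iO\bigl(\zeta\Theta''(\nu)\nabla\nu+\Theta'(\nu)\zeta'\nabla\ph\bigr)\cdot\nabla w+c\,Y^{1/2}\norm w .
\]
On $A$ we have $|\nabla\ph|\le|\nabla w|+c|w|$. Therefore $Y\le cD\norm w_V+c\norm w_V^2$. Together with \eqref{b}, \eqref{tr} and Young's inequality, this yields
\[
\iG b\le\tfrac14D^2+c\,\Lambda\norm w_V^2 .
\]

\step{Conclusion of the proof of Theorem~\ref{stab}}
Collecting the estimates, we find $I\le-\frac12D^2+c\,\Lambda\norm w_V^2$. Hence, for every $t\in[0,T]$,
\[
\norm{w(t)}_V^2+\int_0^tD^2\le c\,\norm{w(0)}_V^2+c\int_0^t\Lambda\norm w_V^2 .
\]
Since $\Lambda\in L^1(0,T)$, Gronwall's lemma gives the stated estimate. If $w(0)=0$, then $\ph=\tph$, and $\mu=\tmu$ by \eqref{eq2}.\qed

\end{document}
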